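\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{condition}{\bf Condition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfb}{\mathsf{b}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title{\bf Lipschitz Reconstruction of the Source for Stochastic Hyperbolic Equations with Nonlinear Drift and Diffusion}
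\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reconstruct the initial displacement of a semilinear stochastic hyperbolic equation from partial lateral Cauchy data. The drift and the diffusion may both be arbitrary Lipschitz functions of the solution and its first derivatives. When the observation time exceeds an explicit threshold, a Carleman-weighted iteration with no regularization term converges from every initial guess. The error is measured in the unweighted energy norm and is linear in the noise, which is measured on the boundary only. This improves a theorem of L\"u and Wang and answers a question they raised. For shorter times we obtain H\"older convergence in an explicit subregion. The linear rate is optimal, and on a ball so are the threshold and the subregion. The main tool is a Carleman estimate in which the diffusion term carries the factor $\lambda^{3/4}$ instead of the usual $\lambda$.
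\end{abstract}

\noindent{\bf Keywords}. Stochastic hyperbolic equations, inverse source problem, Carleman estimate, gradient-dependent noise, global convergence, Lipschitz stability.

\section{Introduction}

Fix $T>0$ and a complete probability space $(\Omega,\mathcal F,\mathbb P)$ carrying a real Brownian motion $W$. Adaptedness always refers to the augmented natural filtration $\{\mathcal F_t\}$ of $W$. For a Hilbert space $H$, we write $L^2_{\mathbb F}(0,T;H)$ for the space of square integrable, progressively measurable $H$-valued processes.

The domain $G\subset\R^n$ is bounded, with $C^2$ boundary $\Gamma$ and outer unit normal $\nu$. Put $Q=(0,T)\times G$ and $\Sigma=(0,T)\times\Gamma$. The matrix $b=(b^{jk})\in C^1(\overline G;\R^{n\times n})$ is symmetric and uniformly positive definite. We use the notation
\[
\langle\xi,\eta\rangle=\sum_{j,k}b^{jk}\xi_j\eta_k,\quad |\xi|_b^2=\langle\xi,\xi\rangle,\quad
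Av=\sum_{j,k}(b^{jk}v_{x_j})_{x_k},\quad P=\partial_t^2-A,\quad Dv=(v_t,\nabla v).
\]
The energy space $\cH$ consists of the adapted processes with paths in $C([0,T];H^1(G))\cap C^1([0,T];L^2(G))$ for which
\[
|v|_{\cH}^2=\E\sup_{0\le t\le T}\big(|v(t)|^2_{H^1(G)}+|v_t(t)|^2_{L^2(G)}\big)<\infty .
\]
We study weak solutions $u\in\cH$ of
\begin{equation}\label{eq:main}
\begin{cases}
du_t-Au\,dt=F(u,u_t,\nabla u)\,dt+\sigma(u,u_t,\nabla u)\,dW(t)&\text{in }Q,\\
u(0)=u_0,\quad u_t(0)=0&\text{in }G .
\end{cases}
\end{equation}
Since $\mathcal F_0$ is trivial, $u_0$ is deterministic. We abbreviate the two nonlinear terms to $F(u)$ and $\sigma(u)$.

\begin{condition}\label{con:F}
The functions $F,\sigma:[0,T]\times\Omega\times G\times\R^{n+2}\to\R$ are measurable for the product of the progressive and Borel $\sigma$-fields. They are Lipschitz in the $\R^{n+2}$ variable with a common constant $L$, and $F(0),\sigma(0)\in L^2_{\mathbb F}(0,T;L^2(G))$.
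\end{condition}

\begin{condition}\label{con:psi}
There is $\psi\in C^2(\overline G)$ such that, on $\overline G\times\R^n$,
\begin{equation}\label{eq:H}
H_\psi(\xi):=\sum_{j,k,j',k'}\Big[2b^{jk'}(b^{j'k}\psi_{x_{j'}})_{x_{k'}}-b^{jk}_{x_{k'}}b^{j'k'}\psi_{x_{j'}}\Big]\xi_j\xi_k\ \ge\ 4|\xi|_b^2 .
\end{equation}
\end{condition}

This is the convexity assumption of \cite{Lu13,LW}. The constant $4$ is a normalization, obtained by scaling $\psi$. Unlike those papers, we allow $\psi$ to have critical points. For $A=\Delta$ one can take $\psi=|x-x_0|^2$ with any $x_0\in\R^n$. Define
\begin{gather*}
\Gamma_0=\{x\in\Gamma:\langle\nabla\psi,\nu\rangle>0\},\qquad \Sigma_0=(0,T)\times\Gamma_0,\\
T_*=(\max\psi-\min\psi)^{1/2},\qquad G_T=\{x\in\overline G:\psi(x)>\max\psi-T^2\},
\end{gather*}
with extrema taken over $\overline G$. Thus $G_T=\overline G$ exactly when $T>T_*$.

\begin{problem}\label{prob}
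Recover $u_0$ from noisy measurements of $f=u|_\Sigma$ and $g=\partial_\nu u|_{\Sigma_0}$.
\end{problem}

The data space $\cD$ is the closed subspace of adapted pairs in $L^2(\Omega;H^1(\Sigma)\times L^2(\Sigma_0))$.

Boundary observability for stochastic hyperbolic equations was proved by Zhang \cite{Zh08}. L\"u \cite{Lu13} obtained an estimate for the initial state and applied it to semilinear equations. In both works the diffusion is of order zero in the solution. The closest result to ours is due to L\"u and Wang \cite[Theorem 3.2]{LW}, who adapted the deterministic Carleman contraction method of \cite{NK,DNV} to Problem~\ref{prob}. They take $\sigma=au$ with $a$ bounded, fix a Tikhonov parameter $\kappa>0$ and $\gamma\in(0,1)$, and show that their iterates $u^i$ satisfy
\begin{equation}\label{eq:LW}
|u^i-u^*|_{1}^2\le (C/\lambda)^i|u^0-u^*|_{1}^2+C\big(\delta^{2-2\gamma}+\kappa|u^*|_2^2\big).
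\end{equation}
Here $u^*$ is the true solution, $|\cdot|_1$ and $|\cdot|_2$ are weighted norms of orders one and two, the Carleman parameter $\lambda$ is large depending on $\kappa$, and the noise level $\delta$ is exponentially small in $\lambda$. The noise must be the Cauchy data of a process which is small in a second-order norm on $Q$. Whether an assumption on the boundary alone suffices is left open in \cite[Remark 3.1]{LW}. The recent deterministic schemes in \cite{AWYZZ,NN} also keep a regularization term.

Our main result is Theorem~\ref{thm:main}. For $T>T_*$ it gives an iteration such that, for every initial guess,
\begin{equation}\label{eq:intro}
|u^i-u^*|_{\cH}\le C\big(2^{-i}|u^0-u^*|_{\cH}+\delta\big),\qquad \delta=|(f,g)-(f^*,g^*)|_{\cD},
\end{equation}
where $(f^*,g^*)$ are the exact data. For every $T>0$ it gives H\"older convergence on compact subsets of $G_T$.

\smallskip
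{\bf Comparison with \cite{LW}.} We keep the fixed-point structure but change the functional. The gains are as follows.
\begin{itemize}
\item The diffusion may depend nonlinearly on $u$, $u_t$ and $\nabla u$, with any Lipschitz constant.
\item For $T>T_*$ there is no bias term, and the dependence on $\delta$ is linear for all $\delta\ge0$.
\item Only the boundary norm of the noise enters, which answers the question above. By the trace theorem, the noise assumption of \cite{LW} implies ours.
\item The estimate \eqref{eq:intro} is unweighted and controls $u_0$ itself in $H^1(G)$. Solutions of finite energy are allowed, and so are critical points of $\psi$.
\end{itemize}

{\bf Comparison with \cite{Lu13,LL}.} In the usual Carleman estimate, It\^o's formula gives the diffusion the same power of $\lambda$ as the gradient term on the left-hand side. A diffusion of first order then competes with the convexity of the weight. Accordingly, the local uniqueness theorem of Liao and L\"u \cite[Theorem 2.2]{LL}, which permits either sign of the It\^o term, requires the convexity to dominate the size of the noise coefficient. Theorem~\ref{thm:car} gains a factor $\lambda^{-1/4}$, so we need no such relation, and $T_*$ does not depend on $L$. To our knowledge, even uniqueness in Problem~\ref{prob} is new in this generality.

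\smallskip
Several ingredients are borrowed. Minimizing the right-hand side of a Carleman estimate, boundary term included, is the idea of Baudouin, de Buhan and Ervedoza \cite{BBE}. The exponential convexification of the weight is H\"ormander's \cite[Chapter XXVIII]{Ho}, and the use of two weights near a critical point is in the spirit of \cite{LTZ,Sh}. Liu \cite{Liu} derived stochastic parabolic Carleman estimates from deterministic ones by duality; we use martingale representation for that purpose. The gain in $\lambda$ comes from a convexity argument in time, related to the method of Agmon and Nirenberg \cite{AN}.

Section~\ref{sec:car} proves the Carleman estimate. Section~\ref{sec:conv} defines the iteration and proves its convergence. Section~\ref{sec:sharp} shows in what sense the result is sharp.

\section{Carleman estimate for a linear stochastic hyperbolic equation}\label{sec:car}

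For $z_0\in H_0^1(G)$ and $\Upsilon,\Xi\in L^2_{\mathbb F}(0,T;L^2(G))$, consider
\begin{equation}\label{eq:lin}
dz_t-Az\,dt=\Upsilon\,dt+\Xi\,dW(t)\ \text{ in }Q,\qquad z|_\Sigma=0,\qquad z(0)=z_0,\quad z_t(0)=0 .
\end{equation}
There is a unique solution $z\in\cH$, given by Duhamel's formula. Its normal derivative is defined by continuous extension from smooth data, and
\begin{equation}\label{eq:wp}
|z|_{\cH}^2+\E|\partial_\nu z|^2_{L^2(\Sigma)}\le C\Big(|z_0|^2_{H^1(G)}+\E\int_Q(\Upsilon^2+\Xi^2)\Big);
\end{equation}
see \cite{DZ} and \cite[Proposition 2.1]{Lu13}.

\begin{theorem}\label{thm:car}
Assume Condition~\ref{con:psi} and fix $m>\max\psi-T^2$. There are $\varphi_*\in C(\overline Q)$ and constants $\mu,C_0>0$, $\lambda_0\ge1$ with the following property. For $\lambda\ge\lambda_0$ put
\[
\vartheta(r)=\exp(\lambda e^{\mu r}),\qquad \Theta=\vartheta(\varphi_*),\qquad
\kappa=\begin{cases}0&\text{if }m<\min\psi,\\ \lambda^2\vartheta(m)^2&\text{otherwise},\end{cases}
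\]
and define
\begin{align*}
\|z\|_\lambda^2&=\E\int_Q\Theta^2\big(|Dz|^2+\lambda^2z^2\big),\\
\cQ(z)&=\E\int_Q\Theta^2\big(\Upsilon^2+\lambda^{3/4}\Xi^2\big)+\lambda\,\E\int_{\Sigma_0}\Theta^2|\partial_\nu z|^2+\kappa|z_0|^2_{H^1(G)} .
\end{align*}
Then every solution of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:car}
\lambda\|z\|_\lambda^2\le C_0\,\cQ(z).
\end{equation}
Moreover, for $m<m_1<m_2$,
\begin{equation}\label{eq:init}
\vartheta(m_1)^2\,|z_0|^2_{H^1(G\cap\{\psi>m_2\})}\le C(m_1,m_2)\,\cQ(z).
\end{equation}
\end{theorem}

\begin{remark}
A level $m$ with $\kappa=0$ exists exactly when $T>T_*$. The weight is constructed explicitly in \eqref{eq:phases} below. In Section~\ref{sec:conv}, any exponent smaller than $1$ could replace $3/4$.
\end{remark}

In this section $c,C>0$ and the constants in $O(\cdot)$ are independent of $\lambda$, of the solution, and of the initial time $s$ introduced below. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(G)$. A function is \emph{regular} if it is of class $C(H^2)\cap C^1(H^1)\cap C^2(L^2)$ in time. We first recall a known fact.

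\begin{lemma}[\cite{LLT}]\label{lem:LLT}
Let $r\in L^2(Q)$, $f\in H^1(\Sigma)$, $v_0\in H^1(G)$ and $v_1\in L^2(G)$, with $v_0|_\Gamma=f(0)$. The problem $Pv=r$, $v|_\Sigma=f$, $(v,v_t)(0)=(v_0,v_1)$ has a unique solution in $C([0,T];H^1(G))\cap C^1([0,T];L^2(G))$, and
\[
\sup_t\big(|v|_{H^1(G)}+\|v_t\|\big)+|\partial_\nu v|_{L^2(\Sigma)}\le C\big(|v_0|_{H^1(G)}+\|v_1\|+|r|_{L^2(Q)}+|f|_{H^1(\Sigma)}\big).
\]
\end{lemma}

The usual proof needs only our regularity of $b$ and $\Gamma$. For regular $v$, the multiplier $v_t$ bounds the energy by the data and $|f_t|_{L^2(\Sigma)}|Dv|_{L^2(\Sigma)}$. The multiplier $Y\cdot\nabla v$, where $Y\in C^1$ extends $\nu$, bounds $|\partial_\nu v|^2_{L^2(\Sigma)}$ by the data and the energy. Smooth compatible data give regular solutions, and the general case follows by density.

Next we construct the weight. Choose $0<\beta<\beta'<1$ with $\max\psi-\beta T^2<m$.

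\begin{lemma}\label{lem:two}
Let $\psi_1=\psi$. There is $\psi_2\in C^2(\overline G)$ such that $\psi_*=\max\{\psi_1,\psi_2\}$ satisfies $\max\psi_*-\beta T^2<m$ and, for $j=1,2$:
\begin{enumerate}
\item[(a)] $H_{\psi_j}(\xi)\ge4\beta'|\xi|_b^2$;
\item[(b)] $\langle\nabla\psi_j,\nu\rangle\le0$ on $\Gamma\setminus\Gamma_0$;
\item[(c)] $\psi_j<\psi_*$ at every critical point of $\psi_j$ in $\overline G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:H}, the matrix $\nabla^2\psi$ is positive definite at each critical point. Hence $\psi$ has finitely many critical points in $\overline G$. Choose $d\in C^2(\R^n)$ equal, near $\Gamma$, to the signed distance to $\Gamma$ (positive in $G$). Near each interior critical point $x_0$, let $d$ be a nonconstant affine function vanishing at $x_0$. Then $d(x_0)=0$ and $\nabla d(x_0)\neq0$ at all critical points.

Put $\psi_2=\psi+\epsilon d+\epsilon^3$. For small $\epsilon>0$, the bound on $\psi_*$ and (a) hold. Since $\nabla d=-\nu$ on $\Gamma$, so does (b). At a critical point of $\psi_1$ we have $\psi_2-\psi_1=\epsilon^3>0$. A critical point $x$ of $\psi_2$ lies within $O(\epsilon)$ of a critical point $x_0$ of $\psi$, and Taylor's formula gives
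\[
x-x_0=-\epsilon\,(\nabla^2\psi(x_0))^{-1}\nabla d(x_0)+o(\epsilon).
\]
Therefore $d(x)\le-c\epsilon$, and $\psi_2(x)-\psi_1(x)\le-c\epsilon^2+\epsilon^3<0$.
\end{proof}

Take $\eta>0$ with $\max\psi_*-\beta T^2<m-\eta T$, and set
\begin{equation}\label{eq:phases}
\varphi_j=\psi_j(x)-\beta t^2\ \ (j=1,2),\qquad \varphi_3=m-\eta t,\qquad \varphi_*=\max\{\varphi_1,\varphi_2,\varphi_3\}.
\end{equation}
For $j=1,2$ we have $\varphi_j<\varphi_*$ at $t=T$ and over the critical points of $\psi_j$. So there are smooth cutoffs $\chi_j=\chi(t)\zeta_j(x)$, with values in $[0,1]$, such that:
\begin{itemize}
\item $\chi=1$ near $t=0$, $\chi=0$ near $t=T$, and $\zeta_j=0$ near the critical points of $\psi_j$;
\item $\varphi_j<\varphi_*$ on the closure $K_j$ of $\{\chi_j\ne1\}\cap\overline Q$.
\end{itemize}
Now fix $\mu$ so large that
\begin{equation}\label{eq:mu}
4(\beta'-\beta)|\nabla\psi_j|_b^2>8/\mu\quad\text{on }\overline G\cap\supp\zeta_j,\qquad j=1,2 .
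\end{equation}
Put $\theta_j=\vartheta(\varphi_j)$. Then $\Theta=\max\{\theta_1,\theta_2,\theta_3\}$, and
\begin{equation}\label{eq:small}
\theta_j\le e^{-c\lambda}\Theta\quad\text{on }K_j,\qquad j=1,2 .
\end{equation}

The gain in $\lambda$ comes from case (A) of the following deterministic lemma.

\begin{lemma}\label{lem:det}
Let $j\in\{1,2\}$, $\theta=\theta_j$ and $0\le s<T$. Let $y$ be regular on $[s,T]\times G$ and vanish on $\Gamma$ and outside $\supp\chi_j$. Assume that
\[
\text{\rm(A)}\ \ y(s)=0,\qquad\text{or}\qquad\text{\rm(B)}\ \ s=0\text{ and }y_t(0)=0 .
\]
Put $R(t)=\|\theta Py\|^2+\lambda\int_{\Gamma_0}\theta^2|\partial_\nu y|^2$. Then, for large $\lambda$,
\begin{equation}\label{eq:det}
\lambda\int_s^T\!\!\int_G\theta^2\big(|Dy|^2+\lambda^2y^2\big)\le C\int_s^TR\,dt+C\lambda^{3/4}\|\theta(s)y_t(s)\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_j$, $\phi=e^{\mu\varphi}$, $\ell=\lambda\phi$ and $w=\theta y=e^\ell y$. Set
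\[
N(t)=\|Dw\|^2+\lambda^2\|w\|^2,\qquad M(t)=\|w\|^2 .
\]
The quantity $N$ is comparable to $\int_G\theta^2(|Dy|^2+\lambda^2y^2)$. Since $w$ vanishes near $t=T$, we may extend it by zero to later times.

\smallskip
\emph{Step 1: the Carleman identity.} Let $\sfb=\operatorname{diag}(-1,b)$. Write $[\xi,\xi']=\sfb\xi\cdot\xi'$ for vectors in $\R^{1+n}$, and $\Box=\Div(\sfb D\,\cdot)=-P$, where $\Div$ is the space-time divergence. For a function of $(t,x)$, define $H$ by the formula in \eqref{eq:H}, with $\sfb$ in place of $b$ and indices running from $0$ to $n$.

Let $\gamma=2(\beta+\beta')$ and $\Psi=\lambda\Psi_0$, where $\Psi_0\in C^1(\overline Q)$ satisfies $|\Box\phi-\Psi_0-\gamma\mu\phi|\le\epsilon_0$. The number $\epsilon_0>0$ will be fixed independently of $\lambda$. Put
\[
p=[D\ell,D\ell],\qquad \Lambda=[Dw,Dw]-pw^2,\qquad I_1=\Box w+pw,\qquad I_2=-2[D\ell,Dw]-\Psi w .
\]
Then
\begin{equation}\label{eq:h}
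h:=I_1+I_2=-\theta Py+(\Box\ell-\Psi)w,\qquad \|h\|^2\le C(R+N).
\end{equation}
The product rule gives
\begin{align}
2[D\ell,Dw]\Box w&=\Div\big(2[D\ell,Dw]\sfb Dw-[Dw,Dw]\sfb D\ell\big)-H_\ell(Dw)+\Box\ell\,[Dw,Dw],\notag\\
2pw[D\ell,Dw]&=\Div(pw^2\sfb D\ell)-\big(H_\ell(D\ell)+p\Box\ell\big)w^2,\notag\\
aw\Box w&=\Div(aw\,\sfb Dw)-a[Dw,Dw]-w[Da,Dw]\qquad(a\in C^1).\label{eq:prod}
\end{align}
Taking $a=\Psi$, we obtain $I_1I_2=\mathcal B-\Div\mathcal V$, where
\[
\mathcal V=-I_2\,\sfb Dw-\Lambda\,\sfb D\ell,\qquad
\mathcal B=H_\ell(Dw)+H_\ell(D\ell)w^2-(\Box\ell-\Psi)\Lambda+w[D\Psi,Dw].
\]

We claim that $\mathcal B\ge c\lambda(|Dw|^2+\lambda^2w^2)$. For $\xi=(\xi_0,\xi')$,
\[
H_\ell(\xi)=\lambda\mu\phi\big(H_\varphi(\xi)+2\mu[D\varphi,\xi]^2\big),\qquad H_\varphi(\xi)\ge4\beta'|\xi'|_b^2-4\beta\xi_0^2 .
\]
First replace $\Box\ell-\Psi$ by $\gamma\lambda\mu\phi$ and omit the last term of $\mathcal B$. The terms in $Dw$ are then at least
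\[
2(\beta'-\beta)\lambda\mu\phi\,\big(w_t^2+|\nabla w|_b^2\big).
\]
With $p_0=[D\varphi,D\varphi]$, the coefficient of $w^2$ is at least
\[
(\lambda\mu\phi)^3\big(4(\beta'-\beta)|\nabla\psi_j|_b^2+2\mu p_0^2+(4\beta+\gamma)p_0\big)
\ge(\lambda\mu\phi)^3\big(4(\beta'-\beta)|\nabla\psi_j|_b^2-8/\mu\big),
\]
because $4\beta+\gamma\le8$. By \eqref{eq:mu}, this is at least $c\lambda^3$ on the support of $w$. The error we have made is at most $(C\epsilon_0\lambda+C(\epsilon_0))(|Dw|^2+\lambda^2w^2)$. Choosing $\epsilon_0$ small and then $\lambda$ large proves the claim.

The integral over $G$ of the time component of $\mathcal V$ is
\[
V(t)=\int_G\big(I_2w_t+\ell_t\Lambda\big).
\]
On $\Gamma$, the normal component of $\mathcal V$ is $|\nu|_b^2\langle\nabla\ell,\nu\rangle|\partial_\nu w|^2$, which is nonpositive outside $\Gamma_0$. We integrate the identity over $G$ and use $I_1I_2\le h^2/4$ and \eqref{eq:h}. For large $\lambda$ this gives
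\begin{equation}\label{eq:I}
V'\ge c\lambda N-CR .
\end{equation}
In case (B) we have $w_t(0)=\ell_t(0)=0$, so $V(0)=V(T)=0$, and \eqref{eq:det} follows by integration. From now on we assume (A).

\smallskip
\emph{Step 2: $2V$ is nearly the derivative of an energy.} Define
\begin{align*}
E(t)&=\int_G\big((w_t-\ell_tw)^2+|\nabla w|_b^2+(\ell_t^2-p)w^2\big)\\
&=\int_G\big(\Lambda+2w_t^2-2\ell_tww_t+2\ell_t^2w^2\big).
\end{align*}
This quantity need not be positive, but
\begin{equation}\label{eq:E}
N\le C(E+\lambda^2M),\qquad E(s)=\|\theta(s)y_t(s)\|^2 .
\end{equation}
Integration by parts in $x$, and \eqref{eq:prod} with $a=\ell_t$, give
\begin{align*}
(I_1,w_t)&=-\frac12\frac{d}{dt}\int_G\big(w_t^2+|\nabla w|_b^2-pw^2\big)+O(N),\\
(I_1,\ell_tw)&=-\frac{d}{dt}\int_G\ell_tww_t-\int_G\ell_t\Lambda+O(N),\\
(I_2,\ell_tw)&=\frac{d}{dt}\int_G\ell_t^2w^2+O(N).
\end{align*}
Hence $(h,w_t-\ell_tw)=V-\frac12E'+O(N)$, that is,
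\begin{equation}\label{eq:II}
2V=E'+2(h,w_t-\ell_tw)+O(N).
\end{equation}
In the same way,
\[
(h,w)=-\int_G\Lambda-\tfrac12M''+2\int_G\ell_tww_t+O(\lambda M).
\]
Adding this to the second expression for $E$ yields
\begin{equation}\label{eq:III}
E=2\|w_t\|^2+2\|\ell_tw\|^2-\tfrac12M''-(h,w)+O(\lambda M).
\end{equation}

\emph{Step 3: a boundary layer in time.} In this step integrals are taken over $t>s$ unless limits are shown. Put
\[
k=\lambda^{3/4},\qquad \varrho(t)=e^{-2k(t-s)},\qquad v=\varrho^{1/2}w,
\]
\[
Y=\int\big(\|v_t\|^2+\|\ell_tv\|^2\big),\qquad \cR=\int\big(R+kN+\lambda^{1/2}\|h\|N^{1/2}\big).
\]
Since $M(s)=M'(s)=0$, integration by parts gives
\[
\int\varrho M''=4k^2\int\varrho M,\qquad \int\|v_t\|^2=\int\varrho\big(\|w_t\|^2-k^2M\big).
\]
Multiply \eqref{eq:III} by $k^2\varrho$ and integrate. As $\|w\|\le\lambda^{-1}N^{1/2}$ and $k^2/\lambda=\lambda^{1/2}$, we find
\begin{equation}\label{eq:a}
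k^2\int\varrho E=2k^2Y+O(\cR).
\end{equation}

Next multiply \eqref{eq:I} by $1-\varrho$, which vanishes at $t=s$, and integrate. Using \eqref{eq:II},
\begin{align*}
c\lambda\int(1-\varrho)N&\le-2k\int\varrho V+C\cR\\
&\le kE(s)-2k^2\int\varrho E-2k\int\varrho\,(h,w_t-\ell_tw)+C\cR .
\end{align*}
Because $\varrho^{1/2}(w_t-\ell_tw)=v_t-\ell_tv+kv$, we have
\[
2k\Big|\int\varrho\,(h,w_t-\ell_tw)\Big|\le k^2Y+2\int\|h\|^2+2k^2\int\|h\|\|w\|\le k^2Y+C\cR .
\]
Together with \eqref{eq:a}, this gives
\begin{equation}\label{eq:b}
c\lambda\int(1-\varrho)N+3k^2Y\le kE(s)+C\cR .
\end{equation}

It remains to bound $\lambda\int\varrho N$. By \eqref{eq:E}, \eqref{eq:a} and $\lambda\le k^2$,
\[
\lambda\int\varrho N\le Ck^2Y+C\cR+C\lambda^3\int\|v\|^2 .
\]
We split the last integral at $s+1/k$. On the first part we use $v(s)=0$, Poincar\'e's inequality in time, and $\lambda^3=k^4$. On the second part $1-\varrho\ge1-e^{-2}$. Thus
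\[
\lambda^3\int\|v\|^2\le k^4\int_s^{s+1/k}\|v\|^2+\lambda\int_{s+1/k}^\infty N\le k^2Y+C\lambda\int(1-\varrho)N .
\]
By \eqref{eq:b}, we conclude that
\[
\lambda\int N\le C\big(kE(s)+\cR\big).
\]
Finally, \eqref{eq:h} shows that $\cR\le\epsilon\lambda\int N+C(\epsilon)\int(R+kN)$ for every $\epsilon>0$. Choose $\epsilon$ small and then $\lambda$ large. Since $k=o(\lambda)$, the terms in $N$ are absorbed, and \eqref{eq:det} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:car}]
Let $\cQ_0$ and $\cQ_1$ denote the form $\cQ$ with $\kappa=0$ and with $\kappa=\lambda^2\vartheta(m)^2$, respectively. We first prove both estimates for $\cQ_1$.

\smallskip
\emph{Step 1: joining the three weights.} Let $y$ be a finite energy solution on $(s,T)\times G$, with $Py\in L^2$ and zero Dirichlet data, which satisfies (A) or (B). We show that
\begin{equation}\label{eq:glue}
\begin{split}
\lambda\int_s^T\!\!\int_G\Theta^2\big(|Dy|^2+\lambda^2y^2\big)\le{}& C\int_s^T\Big(\|\Theta Py\|^2+\lambda\int_{\Gamma_0}\Theta^2|\partial_\nu y|^2\Big)dt\\
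&+C\lambda^{3/4}\|\Theta(s)y_t(s)\|^2+C\lambda^2\vartheta(m)^2|y(s)|^2_{H^1(G)} .
\end{split}
\end{equation}
By Lemma~\ref{lem:LLT} and density, we may assume that $y$ is regular.

For $j=1,2$, Lemma~\ref{lem:det} applies to $\chi_jy$. The commutator $P(\chi_jy)-\chi_jPy$ is supported in $K_j$ and is bounded by $C(|Dy|+|y|)$. By \eqref{eq:small}, its contribution is at most $Ce^{-c\lambda}$ times the left-hand side of \eqref{eq:glue}. At points where $\Theta=\theta_j$ we are outside $K_j$, so $\chi_jy=y$ nearby. This controls the part of the left-hand side where $\Theta\in\{\theta_1,\theta_2\}$.

The weight $\theta_3$ depends only on $t$, and $(\theta_3^2)'\le-c\lambda\theta_3^2$. Put $e(t)=\int_G(y_t^2+|\nabla y|_b^2)$, so that $e'=2(Py,y_t)$. Differentiating $\theta_3^2e$ and $\theta_3^2\|y\|^2$ gives
\begin{align*}
\lambda\int_s^T\theta_3^2e&\le C\theta_3(s)^2e(s)+C\lambda^{-1}\int_s^T\theta_3^2\|Py\|^2,\\
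\lambda^3\int_s^T\theta_3^2\|y\|^2&\le C\lambda^2\theta_3(s)^2\|y(s)\|^2+C\lambda\int_s^T\theta_3^2e .
\end{align*}
Since $\theta_3\le\min\{\Theta,\vartheta(m)\}$, this controls the remaining part. For large $\lambda$ we obtain \eqref{eq:glue}.

\smallskip
\emph{Step 2: martingale representation.} Regard $\Upsilon$ as a square integrable, $\mathcal F_T$-measurable random variable with values in $L^2(Q)$. Then
\[
\Upsilon=\E\Upsilon+\int_0^T\Upsilon^s\,dW(s)
\]
for a process $s\mapsto\Upsilon^s$ in $L^2_{\mathbb F}(0,T;L^2(Q))$. For each rational $r$, the restriction of $\Upsilon$ to $(0,r)\times G$ is $\mathcal F_r$-measurable. Hence $\Upsilon^s$ vanishes on $(0,s)\times G$ for almost every $(s,\omega)$.

The mean $\bar z=\E z$ solves $P\bar z=\E\Upsilon$ with initial data $(z_0,0)$, so it satisfies (B). For fixed $(s,\omega)$, let $y^s$ solve the deterministic problem
\[
Py^s=\Upsilon^s\ \text{ in }(s,T)\times G,\qquad y^s|_\Gamma=0,\qquad y^s(s)=0,\quad y^s_t(s)=\Xi(s).
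\]
It satisfies (A). Extend $y^s$, $Dy^s$ and $\partial_\nu y^s$ by zero to $t<s$. Then, in $L^2(Q)^{n+2}\times L^2(\Sigma)$,
\begin{equation}\label{eq:rep}
(z,Dz,\partial_\nu z)=(\bar z,D\bar z,\partial_\nu\bar z)+\int_0^T(y^s,Dy^s,\partial_\nu y^s)\,dW(s).
\end{equation}
Indeed, in Duhamel's formula the contribution of $\Upsilon$ is its image under a fixed bounded linear operator, which commutes with the stochastic integral. The stochastic convolution of $\Xi$ is the contribution of the initial velocities $\Xi(s)$. For the normal derivative, the identity holds for smooth data by the trace theorem, and in general by Lemma~\ref{lem:LLT} and density.

Since $\Theta$ is deterministic, It\^o's isometry gives
\[
\E\int_Q\Theta^2|Dz|^2=\int_Q\Theta^2|D\bar z|^2+\E\int_0^T\Big(\int_s^T\!\!\int_G\Theta^2|Dy^s|^2\Big)ds .
\]
The same identity holds for $z$, for $\partial_\nu z$ on $\Sigma_0$, and for $\Upsilon$. Apply \eqref{eq:glue} to $y^s$, integrate in $(s,\omega)$, and add \eqref{eq:glue} for $\bar z$. The result is
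\begin{equation}\label{eq:car1}
\lambda\|z\|_\lambda^2\le C\cQ_1(z).
\end{equation}

\emph{Step 3: the initial value.} Let $m'=(m_1+m_2)/2$. Choose a smooth $\zeta(x)$, equal to $1$ on $\{\psi\ge m_2\}$, such that $\psi>m'$ on $S=\overline G\cap\supp\zeta$. Choose $t_1\in(0,T)$ with $\beta t_1^2<m'-m_1$. Then $\Theta\ge\theta_1\ge\vartheta(m_1)$ on $[0,t_1]\times S$. Apply the backward energy inequality to $\zeta\bar z$ between times $t$ and $0$, and average over $t\in(0,t_1)$:
\[
|\zeta z_0|^2_{H^1(G)}\le C\int_0^{t_1}\!\!\int_S\big(|D\bar z|^2+\bar z^2+|\E\Upsilon|^2\big)\le C\vartheta(m_1)^{-2}\cQ_1(z).
\]
The last step uses Jensen's inequality and \eqref{eq:car1}. This is \eqref{eq:init} for $\cQ_1$.

If $m<\min\psi$, fix $m<m_1<m_2<\min\psi$. Then
\[
\lambda^2\vartheta(m)^2|z_0|^2_{H^1(G)}\le C\lambda^2\frac{\vartheta(m)^2}{\vartheta(m_1)^2}\,\cQ_1(z)\le\tfrac12\cQ_1(z)
\]
for large $\lambda$. Hence $\cQ_1\le2\cQ_0$, and both estimates hold with $\kappa=0$.
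\end{proof}

\section{A convergence result in determining the source}\label{sec:conv}

Let $(f,g)\in\cD$ be the measured data. Let $\cL f$ be the pathwise solution from Lemma~\ref{lem:LLT} with $r=0$, $v_1=0$, and $v_0$ the harmonic extension of $f(0)\in H^{1/2}(\Gamma)$. Its value at time $t$ depends only on $f$ up to time $t$, so it is adapted. Also,
\begin{equation}\label{eq:lift}
|\cL f|_{\cH}^2+\E|\partial_\nu\cL f|^2_{L^2(\Sigma)}\le C\,\E|f|^2_{H^1(\Sigma)} .
\end{equation}

Let $\cZ$ be the space of solutions of \eqref{eq:lin}. The triple $(z_0,\Upsilon,\Xi)$ is determined by $z$, by uniqueness of the semimartingale decomposition. Our admissible set is
\[
\cU(f)=\cL f+\cZ .
\]
It consists exactly of the $v\in\cH$ with $v|_\Sigma=f$ and $v_t(0)=0$ such that
\[
dv_t-Av\,dt=\Upsilon_v\,dt+\Xi_v\,dW(t)
\]
for some $\Upsilon_v,\Xi_v\in L^2_{\mathbb F}(0,T;L^2(G))$. It is nonempty for all data, because the Neumann condition is not imposed.

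Fix $m>\max\psi-T^2$ and $\lambda\ge\lambda_0$, and take $\Theta,\kappa,C_0$ from Theorem~\ref{thm:car}. For $U\in\cH$ and $v\in\cU(f)$, define
\begin{equation}\label{eq:J}
\begin{split}
J(v;U)={}&\E\int_Q\Theta^2\big(|\Upsilon_v-F(U)|^2+\lambda^{3/4}|\Xi_v-\sigma(U)|^2\big)\\
&+\lambda\,\E\int_{\Sigma_0}\Theta^2|\partial_\nu v-g|^2+\kappa\,|v(0)-\cL f(0)|^2_{H^1(G)} .
\end{split}
\end{equation}
Starting from any $u^0\in\cH$, for example $u^0=0$, we set
\begin{equation}\label{eq:iter}
u^{i+1}=\operatorname*{arg\,min}_{v\in\cU(f)}J(v;u^i).
\end{equation}
The next result shows that this is well defined, also when $\kappa=0$.

\begin{proposition}\label{prop:min}
The space $(\cZ,\cQ^{1/2})$ is a Hilbert space, continuously embedded in $\cH$. For each $U\in\cH$, the functional $J(\cdot\,;U)$ has a unique minimizer $\mathcal T U$ in $\cU(f)$. For $v\in\cU(f)$ and $U,U'\in\cH$,
\begin{align}
\cQ(\mathcal TU-v)&\le J(v;U),\label{eq:pyth}\\
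\cQ(\mathcal TU-\mathcal TU')&\le2L^2\lambda^{3/4}\|U-U'\|_\lambda^2 .\label{eq:lip}
\end{align}
\end{proposition}

\begin{proof}
For fixed $\lambda$, the form $\cQ(z)$ is equivalent to $|z_0|^2_{H^1(G)}+\E\int_Q(\Upsilon^2+\Xi^2)$. The upper bound follows from \eqref{eq:wp}. The lower bound is clear if $\kappa>0$, and follows from \eqref{eq:init} with $m_2<\min\psi$ if $\kappa=0$. Together with \eqref{eq:wp}, this proves the first assertion.

Consequently $z\mapsto(\Upsilon,\Xi,\partial_\nu z|_{\Sigma_0},\sqrt\kappa\,z_0)$ maps $\cZ$ isometrically onto a closed subspace of a product Hilbert space, weighted as in \eqref{eq:J}. Minimizing $J(\cL f+z;U)$ amounts to projecting
\[
\big(F(U),\ \sigma(U),\ g-\partial_\nu\cL f,\ 0\big)
\]
orthogonally onto this subspace. This gives existence and uniqueness. Pythagoras' theorem gives \eqref{eq:pyth}. The projection has norm at most one, and Condition~\ref{con:F} gives
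\begin{equation}\label{eq:nonlin}
\E\int_Q\Theta^2\big(|F(U)-F(U')|^2+\lambda^{3/4}|\sigma(U)-\sigma(U')|^2\big)\le2L^2\lambda^{3/4}\|U-U'\|_\lambda^2 .
\end{equation}
This proves \eqref{eq:lip}.
\end{proof}

Let $u^*\in\cH$ be a solution of \eqref{eq:main}, with initial value $u_0^*$, whose trace $f^*=u^*|_\Sigma$ lies in $L^2(\Omega;H^1(\Sigma))$. Then $u^*\in\cU(f^*)$, so $g^*=\partial_\nu u^*|_{\Sigma_0}$ is defined and $(f^*,g^*)\in\cD$. Our only assumption on the noise is
\begin{equation}\label{eq:noise}
\E|f-f^*|^2_{H^1(\Sigma)}+\E|g-g^*|^2_{L^2(\Sigma_0)}\le\delta^2 .
\end{equation}

\begin{remark}
Measurements that are not adapted can be replaced by their orthogonal projection onto $\cD$. This preserves \eqref{eq:noise}, since the exact data belong to $\cD$.
\end{remark}

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{con:F} and \ref{con:psi}. Let $T>0$ and $m>\max\psi-T^2$. Put
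\[
q=(2C_0)^{1/2}L\,\lambda^{-1/8},
\]
and let $\lambda\ge\lambda_1$, where $\lambda_1\ge\lambda_0$ is so large that $q\le\frac12$ for all such $\lambda$.
\begin{enumerate}
\item[(i)] For all $(f,g)\in\cD$ and $u^0\in\cH$, the sequence \eqref{eq:iter} converges geometrically in $\cH$. Its limit $u^\infty$ does not depend on $u^0$.

\item[(ii)] Suppose that $T>T_*$ and $m<\min\psi$, so that $\kappa=0$. Under \eqref{eq:noise},
\begin{equation}\label{eq:lipschitz}
|u^i-u^*|_{\cH}\le C\big(q^i|u^0-u^*|_{\cH}+\delta\big)\qquad\text{for all }i\ge1 .
\end{equation}
The constant $C$ depends on $\lambda$, but not on $i$, $\delta$, $u^0$ or $u^*$. In particular,
\[
|u^\infty(0)-u_0^*|_{H^1(G)}\le C\delta,
\]
and $u^\infty=u^*$ for exact data.

\item[(iii)] Let $T>0$ be arbitrary and $m_2>m$. There are $c_2,C>0$ and $\alpha\in(0,1)$, independent of $\delta$ and $u^*$, such that the following holds. If \eqref{eq:noise} holds with $0<\delta\le1$, and $\lambda=\max\{\lambda_1,c_2\log(1/\delta)\}$, then
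\begin{equation}\label{eq:holder}
|u^\infty(0)-u_0^*|_{H^1(G\cap\{\psi>m_2\})}\le C\big(1+|u_0^*|_{H^1(G)}\big)\,\delta^\alpha .
\end{equation}
\end{enumerate}
\end{theorem}

Every compact subset of $G_T$ is contained in $\{\psi>m_2\}$ for suitable $m$ and $m_2$.

\begin{proof}
If $U,U'\in\cU(f)$, then $U-U'\in\cZ$. So \eqref{eq:lip} and \eqref{eq:car} give
\[
\cQ(\mathcal TU-\mathcal TU')\le q^2\cQ(U-U').
\]
Since $u^1\in\cU(f)$, part (i) follows from Proposition~\ref{prop:min} and the contraction principle. The convergence also holds in the metric $\cQ^{1/2}$.

For the error estimates we compare $u^{i+1}$ with
\[
\tilde u=u^*+\cL(f-f^*)\in\cU(f).
\]
This process satisfies $\Upsilon_{\tilde u}=F(u^*)$ and $\Xi_{\tilde u}=\sigma(u^*)$. By \eqref{eq:lift} and \eqref{eq:noise},
\begin{equation}\label{eq:tilde}
|\tilde u-u^*|_{\cH}^2+\E|\partial_\nu\tilde u-g|^2_{L^2(\Sigma_0)}\le C\delta^2 .
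\end{equation}
Moreover $\tilde u(0)-\cL f(0)=u_0^*-\cL f^*(0)$, whose $H^1$ norm is at most $C|u_0^*|_{H^1(G)}$.

Choose $C_1$ such that $\lambda^{3/2}\max\Theta\le e^{C_1\lambda}$ for all $\lambda\ge1$, and put
\[
a_i=\|u^i-u^*\|_\lambda,\qquad \rho=e^{C_1\lambda}\delta+\sqrt\kappa\,|u_0^*|_{H^1(G)} .
\]
We apply \eqref{eq:pyth} with $v=\tilde u$, and then \eqref{eq:nonlin} and \eqref{eq:tilde}. With $C$ independent of $\lambda$, we obtain
\begin{equation}\label{eq:step}
\cQ(u^{i+1}-\tilde u)^{1/2}\le J(\tilde u;u^i)^{1/2}\le(\lambda/C_0)^{1/2}q\,a_i+C\rho .
\end{equation}
We also have $\|\tilde u-u^*\|_\lambda\le C\lambda^{-1/2}\rho$. So \eqref{eq:car} gives $a_{i+1}\le qa_i+C\lambda^{-1/2}\rho$. Since $q\le\frac12$, it follows that $a_i\le q^ia_0+2C\lambda^{-1/2}\rho$. Inserting this in \eqref{eq:step},
\begin{equation}\label{eq:final}
\cQ(u^i-\tilde u)^{1/2}\le(\lambda/C_0)^{1/2}q^i\,\|u^0-u^*\|_\lambda+C\rho\qquad(i\ge1).
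\end{equation}

In case (ii), $\lambda$ is fixed and $\rho=e^{C_1\lambda}\delta$. The norm $\cQ^{1/2}$ controls $|\cdot|_{\cH}$ on $\cZ$, and $|\cdot|_{\cH}$ controls $\|\cdot\|_\lambda$. So \eqref{eq:final} and \eqref{eq:tilde} prove \eqref{eq:lipschitz}.

In case (iii), let $i\to\infty$ in \eqref{eq:final}, and apply \eqref{eq:init} with some $m_1\in(m,m_2)$. We have $\vartheta(m_1)\ge1$ and $\sqrt\kappa/\vartheta(m_1)\le Ce^{-c_1\lambda}$ for some $c_1>0$. Using \eqref{eq:tilde} once more,
\[
|u^\infty(0)-u_0^*|_{H^1(G\cap\{\psi>m_2\})}\le C\big(e^{C_1\lambda}\delta+e^{-c_1\lambda}|u_0^*|_{H^1(G)}\big)
\]
for all $\lambda\ge\lambda_1$, with $C$ independent of $\lambda$. Taking $c_2=1/(C_1+c_1)$ and $\alpha=c_1c_2$ gives \eqref{eq:holder}.
\end{proof}

\begin{remark}
Let $T>T_*$, and let $(f,g)$ be the exact data of a second solution $u$. Then $u^\infty=u$, and (ii) gives the stability estimate
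\[
|u-u^*|_{\cH}\le C\,|(f,g)-(f^*,g^*)|_{\cD} .
\]
\end{remark}

\begin{remark}
If $\sigma$ does not depend on $u_t$ or $\nabla u$, the factor $\lambda^{3/4}$ can be dropped from the right-hand side of \eqref{eq:nonlin}. One may then take $q^2=2C_0L^2/\lambda$, which has the same order as the contraction factor in \eqref{eq:LW}.
\end{remark}

\section{Sharpness of the result for Problem~\ref{prob}}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] Let $u^*$ be as in Section~\ref{sec:conv}. There is $c>0$ such that, for every $\delta>0$, some solution $u$ of \eqref{eq:main} has data satisfying \eqref{eq:noise} and $|u(0)-u_0^*|_{H^1(G)}=c\delta$. Hence no method has worst-case error below $c\delta/2$.

\item[(ii)] Let $G=\{|x|<R\}$, $A=\Delta$, $\psi=|x|^2$ and $F=\sigma=0$, so that $\Gamma_0=\Gamma$ and $T_*=R$. If $T<T_*$, the data do not determine $u_0$.

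\item[(iii)] In the setting of (ii), let $n\ge2$ and $T<T_*$. Let $O\subset G$ be an open set meeting $G\setminus\overline{G_T}$. There is a sequence of solutions, bounded in $\cH$, whose data tend to zero while their initial values stay bounded away from zero in $H^1(O)$. Hence \eqref{eq:holder} fails on $O$, even with another modulus of continuity.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $e\in H_0^1(G)$ with $|e|_{H^1(G)}=1$. By Picard iteration, there is a solution $u$ with $u|_\Sigma=f^*$ and $u(0)=u_0^*+c\delta e$. The energy estimate and Gronwall's inequality give $|u-u^*|_{\cH}\le Cc\delta$. By \eqref{eq:wp}, the Neumann data differ by at most $Cc\delta$. It remains to choose $c$ small.

(ii) By finite speed of propagation, every $u_0\in C_c^\infty(\{|x|<R-T\})$ produces zero data.

(iii) Choose $x_1\in O$ with $|x_1|^2+T^2<R^2$, and a unit vector $e\perp x_1$. Take a nonzero $a\in C_c^\infty(O)$ supported so close to $x_1$ that $\supp a+te\subset G$ for $|t|\le T$. Put
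\[
w_k(x)=k^{-1}a(x)\cos(ke\cdot x),\qquad v_k(t,x)=\tfrac12\big(w_k(x+te)+w_k(x-te)\big).
\]
Then $v_k$ vanishes near $\Sigma$ and has initial data $(w_k,0)$. On each of its two terms, $P$ acts as $(e\cdot\nabla)^2-\Delta$. This operator differentiates only in directions orthogonal to $e$, so $Pv_k=O(k^{-1})$.

Let $u_k$ solve $Pu_k=0$ with zero Dirichlet data and initial data $(w_k,0)$. Lemma~\ref{lem:LLT}, applied to $u_k-v_k$, gives $|\partial_\nu u_k|_{L^2(\Sigma)}=O(k^{-1})$. On the other hand, $u_k$ is bounded in $\cH$, and $|w_k|^2_{H^1(O)}\to\frac12\|a\|^2>0$.
\end{proof}

\section{Concluding remarks}

Under the convexity condition \eqref{eq:H}, Problem~\ref{prob} has a globally convergent reconstruction for all Lipschitz drifts and diffusions. The dependence on the boundary noise is Lipschitz when $T>T_*$, and it is H\"older on compact subsets of $G_T$ for any $T$.

Some questions remain. Proposition~\ref{prop:sharp} shows that $T_*$ and $G_T$ cannot be improved in general, but they need not be optimal for each domain and each $\psi$. We have not settled Lipschitz stability at $T=T_*$. One should not expect the geometric control condition alone to replace \eqref{eq:H}: for internal observation, Liao, L\"u and Zhang \cite{LLZ} showed that it does not imply uniqueness, even for a deterministic wave equation with a smooth time-dependent potential. Finally, like the convergence theorem of \cite{LW}, our result uses the data as random fields on the whole probability space. Reconstruction from a single sample path and the numerical discretization of \eqref{eq:iter} are not treated here.

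\end{document}
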